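\documentclass[runningheads,envcountsame,envcountsect]{llncs}
\usepackage{amsmath,amssymb,booktabs}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\dr}{\mathbf{r}}
\newcommand{\dl}{\mathbf{l}}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\oMDP}{\mathbf{oMDP}}
\newcommand{\roMDP}{\mathbf{roMDP}}
\newcommand{\MRel}{\mathbf{MRel}}
\newcommand{\Sr}{\mathbb{S}_{\dr}}
\newcommand{\Smc}{\mathbb{S}^{\mathrm{MC}}_{\dr}}
\newcommand{\bel}[1]{[\![#1]\!]}
\newcommand{\epi}{\operatorname{epi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}\;}

\begin{document}
\title{Compositionality for String Diagrams of MDPs via Bellman Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Compositionality via Bellman Inequalities}
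\institute{}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Watanabe, Eberhart, Asada and Hasuo that the reachability probabilities and expected rewards of open Markov decision processes form a compact closed functor. The proof reads a process as a system of \emph{Bellman inequalities}. Connecting a wire and solving for a position then both become existential quantification, and compositionality holds because existential quantifiers commute. The same reading yields the equational axioms, for processes and for solutions alike.
\end{abstract}

\section{Introduction}

\emph{Compositional model checking} solves a large model from the solutions of its components. Watanabe, Eberhart, Asada and Hasuo~\cite{WEAH23} developed such a method for Markov decision processes (MDPs) that are wired together in \emph{string diagrams}, possibly with loops. A component is an \emph{open MDP}, with several entrances and exits. Its solution lists, for each memoryless scheduler, the matrix of reachability probabilities and expected rewards from entrances to exits. The main theorem of~\cite{WEAH23}, on which their algorithm rests, says that solving is a compact closed functor $\Sol\colon\oMDP\to\mathbb{S}$. In particular,
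\begin{equation}\label{eq:main}
\Sol(\A\seq\B)=\Sol(\A)\seq\Sol(\B),\qquad
\Sol(\A\oplus\B)=\Sol(\A)\oplus\Sol(\B).
\end{equation}

The original proof has three main tasks and uses a different method for each. The equational axioms for MDPs are checked by case analysis on transitions. The axioms for solutions come from the theory of strong unique decomposition categories~\cite{Hoshino12}. Preservation of the operations comes from \emph{decomposition equalities}, which are proved by splitting paths and by linear equations.

In this work we settle all three tasks with one rule of logic. If a condition $\alpha$ has a least solution $z_0$, and a condition $\beta$ is downward closed, then
\begin{equation}\label{eq:lw}
\bigl(\exists z.\ \alpha(z)\wedge\beta(z)\bigr)\iff\beta(z_0).
\end{equation}
Indeed, $z_0$ is a witness if $\beta(z_0)$ holds, and every witness lies above $z_0$. Besides~\eqref{eq:lw}, the proof needs one short estimate to show that rewards stay finite. Its only imported result is the $\Int$ construction~\cite{JSV96}, which is how $\oMDP$ and $\mathbb{S}$ are defined in the first place.

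\myparagraph{Inequalities in Place of Equations}
Give each exit a value, and ask for values at the positions and entrances that are \emph{at least} what one step yields. Fix a scheduler. Then
\begin{center}
\begin{tabular}{l@{\qquad}l}
connecting a wire & is ``there exists a value on the wire'',\\
solving the MDP & is ``there exist values on the positions''.
\end{tabular}
\end{center}
The two sides of each equality in~\eqref{eq:main} differ only in the order of these quantifiers.

Equations would not work here. Suppose the entrance leads to a position that loops with probability $1$ and has reward $0$. The equations $x=v$ and $v=v$ allow every $x$, although the solution is $x=0$. The inequalities $x\ge v$ and $v\ge v$ also allow every $x$, but this is now the correct answer, namely $x\ge 0$. Closed recurrent classes therefore need no separate treatment.

\myparagraph{Related Work}
The theorem and the definitions of the objects it concerns are due to~\cite{WEAH23}. The later work~\cite{WVHRJ24} treats reachability in string diagrams of MDPs without category theory, but leaves the equational axioms aside. Hartmanns and Modderman~\cite{HM26} prove, by combinatorics on words, that the rewards of a Markov chain can be summarized in stages; they do not consider the categorical structure.

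Our main tool is the category of \emph{monotone relations}, and two earlier uses of it are close to ours. Arthan, Martin, Mathiesen and Oliva~\cite{AMMO09} derive Hoare logics from traced functors into this category; Lemma~\ref{lem:epi} gives such a functor. Piedeleu and Zanasi~\cite{PZ23} interpret diagrams of finite automata in it as systems of language inequalities, and recover the Kleene star as a least solution. Monotone relations also underlie co-design~\cite[Chap.~4]{FS19}, where the trace axioms for parametrized relations have been checked one parameter at a time~\cite[Prop.~4.6]{CD26}, as in our Theorem~\ref{thm:romdp}.

The other ingredients are classical. We pair probabilities with rewards in Eisner's \emph{expectation semiring}~\cite{Eisner02}. Least solutions are the usual way to characterize reachability probabilities~\cite[Chap.~10]{BK08}, and the lifting of equations to powersets goes back to Gautam~\cite{Gautam57}. The trace axioms for matrices could instead be derived from the star identities of iteration theory~\cite{BE93}; we need none of those identities. What is new here is the use of a single family of Bellman relations to obtain both the axioms for MDPs and the functoriality of their solutions.

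\myparagraph{Notations}
We write $[m]=\{1,\dots,m\}$, use $+$ for disjoint union, and identify $[l+m]$ with $[l]+[m]$. Vectors are columns and $(x,x')$ is their concatenation. Vectors and matrices are ordered entrywise.

\section{String Diagrams of MDPs}\label{sec:mdp}

This section recalls the setting of~\cite{WEAH23}.

\subsection{Outline}

Bidirectional diagrams are obtained from rightward ones by the $\Int$ construction (\S\ref{sec:int}). So there are three things to prove: rightward open MDPs satisfy the axioms of traced symmetric monoidal categories (Theorem~\ref{thm:romdp}), solutions satisfy them too (Theorem~\ref{thm:sem}), and solving preserves the operations (Theorem~\ref{thm:functor}). Each proof is a translation into monotone relations.

\subsection{Open MDPs}

Fix a non-empty finite set $A$ of \emph{actions}.

\begin{definition}[rightward open MDP (roMDP)]
An \emph{roMDP} $\A\colon m\to n$ has \emph{entrances} $[m]$, \emph{exits} $[n]$, and the following data:
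\begin{itemize}
\item a finite set $Q$ of \emph{positions}, with \emph{rewards} $R\colon Q\to\mathbb{R}_{\ge0}$;
\item an \emph{entry function} $E\colon[m]\to Q+[n]$;
\item \emph{transition probabilities} $P\colon Q\times A\times(Q+[n])\to\mathbb{R}_{\ge0}$, such that $\sum_tP(s,a,t)\in\{0,1\}$ for all $s$ and $a$.
\end{itemize}
A \emph{source} is an entrance or a pair $(s,a)\in Q\times A$. There is an \emph{edge} from $i$ to $E(i)$, and from $(s,a)$ to each $t$ with $P(s,a,t)>0$. We require \emph{unique access}: each exit receives an edge from at most one source. An \emph{isomorphism} is a bijection of positions that preserves $E$, $P$ and $R$.
\end{definition}

An \emph{open MDP} from $(m_\dr,m_\dl)$ to $(n_\dr,n_\dl)$ has $m_\dr$ rightward and $m_\dl$ leftward wires on its left, and $n_\dr$ and $n_\dl$ such wires on its right. As data, it is an roMDP $m_\dr+n_\dl\to n_\dr+m_\dl$.

\begin{definition}[reachability probability and expected reward]\label{def:paths}
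A (memoryless) \emph{scheduler} is a function $\tau\colon Q\to A$. A \emph{path} $\pi$ from an entrance $i$ to an exit $j$ is a sequence $i,s_1,\dots,s_{k+1}$ with $k\ge0$, where $s_1=E(i)$, $s_1,\dots,s_k\in Q$ and $s_{k+1}=j$. Put $\Pr^\tau(\pi)=\prod_{h=1}^kP(s_h,\tau(s_h),s_{h+1})$ and $\mathrm{Rw}(\pi)=\sum_{h=1}^kR(s_h)$. Summing over all paths from $i$ to $j$, define
\[
\textstyle
\mathrm{RPr}^{\A,\tau}(i,j)=\sum_\pi\Pr^\tau(\pi),\qquad
\mathrm{ERw}^{\A,\tau}(i,j)=\sum_\pi\Pr^\tau(\pi)\,\mathrm{Rw}(\pi).
\]
Let $\Sol^\tau(\A)$ be the $m\times n$ matrix of pairs $\bigl(\mathrm{RPr}^{\A,\tau}(i,j),\mathrm{ERw}^{\A,\tau}(i,j)\bigr)$.
\end{definition}

We make no assumption of almost-sure termination.

\subsection{Operations on Rightward Open MDPs}

The operations below keep every position and its reward, and only redirect edges. When redirected transitions acquire the same source and target, their probabilities are added.

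\begin{definition}[operations on roMDPs]\label{def:ops}
\begin{itemize}
\item The \emph{identity} $I_m\colon m\to m$ and the \emph{swap} $\sigma_{m,n}\colon m+n\to n+m$ have no positions. Their entry functions are the identity and the exchange of the two blocks, respectively.
\item The \emph{sum} $\A\oplus\B$ is the disjoint union, with the entrances and exits of $\A$ listed first.
\item For $\A\colon m\to l$ and $\B\colon l\to n$, the \emph{sequential composition} $\A\seq\B\colon m\to n$ is obtained from the disjoint union as follows. Redirect each edge into an exit $k$ of $\A$ to $E^\B(k)$; then delete the exits of $\A$ and the entrances of $\B$.
\item For $\A\colon l+m\to l+n$ and $t\in Q+[l]+[n]$, let $E^*(t)$ be the first member of $t,E(t),E(E(t)),\dots$ outside $[l]$, if there is one. The \emph{trace} $\tr_l\A\colon m\to n$ is obtained by deleting the entrances in $[l]$, redirecting each remaining edge from its target $t$ to $E^*(t)$, and deleting the exits in $[l]$.
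\end{itemize}
\end{definition}

In the trace, $E^*(t)$ exists for the target $t$ of every remaining edge. Otherwise the sequence $t,E(t),\dots$ would repeat inside $[l]$, and its first repeated member would receive edges from two different sources. Redirection thus preserves the sums $\sum_tP(s,a,t)$. It also preserves unique access, for both $\seq$ and $\tr$: the only source that can have an edge to a given exit is the first undeleted source met when walking backwards from that exit, and each backward step is unique. All the operations respect isomorphism.

\subsection{TSMC Equations and the Int Construction}\label{sec:int}

A \emph{traced symmetric monoidal category (TSMC)} will always have the natural numbers as objects. It consists of sets of arrows $m\to n$, with operations $\seq,\oplus,\tr,I,\sigma$ typed as above, that satisfy the equations in the left column of Table~\ref{tab:axioms}. These equations are \emph{linear}: each arrow variable occurs exactly once on each side. A \emph{traced functor} is the identity on objects and preserves the five operations.

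\begin{table}[t]
\caption{The TSMC axioms. The right column is the formula to which both sides reduce for monotone relations (Proposition~\ref{prop:mrel}). The argument is $(x\mid y)$, $(x,x'\mid y,y')$ or $(x,x',x''\mid y,y',y'')$, except that it is $(x,x'\mid y',y)$ in row~$\dagger$ and $(x,x',x''\mid y',y'',y)$ in row~$\ddagger$.}
\label{tab:axioms}
\centering\scriptsize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l@{\quad}l}
\toprule
$I\seq f=f=f\seq I$ & $f(x|y)$\\
$(f\seq g)\seq h=f\seq(g\seq h)$ & $\exists z,z'.\ f(x|z)\wedge g(z|z')\wedge h(z'|y)$\\
$I_0\oplus f=f=f\oplus I_0$ & $f(x|y)$\\
$(f\oplus g)\oplus h=f\oplus(g\oplus h)$ & $f(x|y)\wedge g(x'|y')\wedge h(x''|y'')$\\
$I_m\oplus I_n=I_{m+n}$ & $x\ge y\wedge x'\ge y'$\\
$(f\oplus g)\seq(f'\oplus g')=(f\seq f')\oplus(g\seq g')$ & $\exists z,z'.\ f(x|z)\wedge f'(z|y)\wedge g(x'|z')\wedge g'(z'|y')$\\
\midrule
$\sigma_{m,0}=I_m$ & $x\ge y$\\
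$\sigma_{m,n}\seq\sigma_{n,m}=I_{m+n}$ & $x\ge y\wedge x'\ge y'$\\
$(f\oplus g)\seq\sigma=\sigma\seq(g\oplus f)\quad(\dagger)$ & $f(x|y)\wedge g(x'|y')$\\
$\sigma_{l,m+n}=(\sigma_{l,m}\oplus I_n)\seq(I_m\oplus\sigma_{l,n})\quad(\ddagger)$ & $x\ge y\wedge x'\ge y'\wedge x''\ge y''$\\
\midrule
$\tr_0f=f$ & $f(x|y)$\\
$\tr_{k+l}f=\tr_l(\tr_kf)$ & $\exists z,z'.\ f(z,z',x|z,z',y)$\\
$\tr_l(f\oplus g)=(\tr_lf)\oplus g$ & $\exists z.\ f(z,x|z,y)\wedge g(x'|y')$\\
$\tr_l((I_l\oplus g)\seq f\seq(I_l\oplus h))=g\seq(\tr_lf)\seq h$ & $\exists z,z',z''.\ g(x|z')\wedge f(z,z'|z,z'')\wedge h(z''|y)$\\
$\tr_l((g\oplus I)\seq f)=\tr_k(f\seq(g\oplus I))$ & $\exists z,z'.\ g(z|z')\wedge f(z',x|z,y)$\\
$\tr_m\sigma_{m,m}=I_m$ & $x\ge y$\\
\bottomrule
\end{tabular}
\end{table}

\begin{theorem}[the $\Int$ construction~\cite{JSV96}]\label{thm:int}
Every TSMC $\mathbb{C}$ yields a compact closed category $\Int(\mathbb{C})$. Its objects are pairs $\overline m=(m_\dr,m_\dl)$, and its arrows $\overline m\to\overline n$ are the arrows $m_\dr+n_\dl\to n_\dr+m_\dl$ of $\mathbb{C}$. The composite of $f\colon\overline m\to\overline l$ and $g\colon\overline l\to\overline n$ is
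\[
\tr_{l_\dl}\bigl((\sigma_{l_\dl,m_\dr}\oplus I)\seq(f\oplus I)\seq(I\oplus\sigma_{m_\dl,n_\dl})\seq(g\oplus I)\seq(\sigma_{n_\dr,l_\dl}\oplus I)\bigr).
\]
The sum of objects is $\overline m\oplus\overline k=(m_\dr+k_\dr,k_\dl+m_\dl)$, and the sum of $f\colon\overline m\to\overline n$ and $g\colon\overline k\to\overline l$ is
\[
(\sigma_{m_\dr,k_\dr}\oplus\sigma_{l_\dl,n_\dl})\seq(I_{k_\dr}\oplus f\oplus I_{l_\dl})\seq(\sigma_{k_\dr,n_\dr}\oplus\sigma_{m_\dl,l_\dl})\seq(I_{n_\dr}\oplus g\oplus I_{m_\dl}).
\]
The dual of $\overline m$ is $(m_\dl,m_\dr)$. Identities, symmetries, units and counits are fixed expressions in $I,\sigma,\seq,\oplus$, the same for every $\mathbb{C}$. \qed
\end{theorem}

\section{Bellman Inequalities for Open MDPs}\label{sec:bellman}

\subsection{Monotone Relations}

Let $V=[0,\infty]^2$, with componentwise order and sum, and with the product
\[
(p,r)(p',r')=(pp',\,pr'+rp'),\qquad\text{where }0\cdot\infty=0.
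\]
This is a commutative semiring, and we identify a number $p$ with $(p,0)$. As in $[0,\infty]$, both operations are monotone, and countable sums are suprema of partial sums, may be rearranged, and distribute over products.

\begin{definition}[$\MRel$]
A \emph{monotone relation} $f\colon m\to n$ is a condition $f(x\mid y)$ that is upward closed in $x\in V^m$ and downward closed in $y\in V^n$. The operations of $\MRel$ are
\begin{align*}
(f\seq g)(x\mid y)&\iff\exists z.\ f(x\mid z)\wedge g(z\mid y),\\
(f\oplus g)(x,x'\mid y,y')&\iff f(x\mid y)\wedge g(x'\mid y'),\\
(\tr_lf)(x\mid y)&\iff\exists z.\ f(z,x\mid z,y),\\
I_m(x\mid y)&\iff x\ge y,\\
\sigma_{m,n}(x,x'\mid y',y)&\iff x\ge y\wedge x'\ge y'.
\end{align*}
\end{definition}

These relations are again monotone. Since they are built from $\exists$ and $\wedge$, the operations $\seq,\oplus,\tr$ preserve unions in each argument.

\begin{proposition}\label{prop:mrel}
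$\MRel$ is a TSMC.
\end{proposition}
\begin{proof}
Unfold both sides of an axiom and move the quantifiers to the front. Identities and swaps contribute conjuncts $z\ge y$ or $x\ge z$. When $z$ is bound, we remove them by~\eqref{eq:lw} or its order dual, in the forms
\[
\bigl(\exists z.\ f(x\mid z)\wedge z\ge y\bigr)\iff f(x\mid y)\iff\bigl(\exists z.\ x\ge z\wedge f(z\mid y)\bigr),
\]
applied blockwise. Both sides then become the formula shown in Table~\ref{tab:axioms}. \qed
\end{proof}

\subsection{Open MDPs as Monotone Relations}

We give each position $s$ two values: $v_s$ is used by the edges that arrive at $s$, and $u_s$ bounds one step from $s$. Keeping them apart lets us recover the MDP itself. Setting them equal will give its solution.

\begin{definition}[Bellman relation]
An \emph{annotation} of an roMDP $\A\colon m\to n$ is a triple $\lambda=(\tau,u,v)$ of a scheduler $\tau$ and vectors $u,v\in V^Q$. The monotone relation $\bel{\A}_\lambda(x\mid y)$ holds if, with $w=(v,y)\in V^{Q+[n]}$,
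\begin{equation}\label{eq:bellman}
\begin{aligned}
x_i&\ge w_{E(i)}&&\text{for all }i\in[m],\\
u_s&\ge\textstyle(1,R(s))\sum_tP(s,\tau(s),t)\,w_t&\quad&\text{for all }s\in Q.
\end{aligned}
\end{equation}
\end{definition}

An annotation of $\A\seq\B$ or $\A\oplus\B$ is just a pair of annotations of $\A$ and $\B$. We use the same letter for an annotation, or a scheduler, and its two restrictions.

\begin{lemma}\label{lem:bellman}
The Bellman relations of $I$ and $\sigma$ are $I$ and $\sigma$. For every annotation $\lambda$,
\[
\bel{\A\oplus\B}_\lambda=\bel{\A}_\lambda\oplus\bel{\B}_\lambda,\quad
\bel{\A\seq\B}_\lambda=\bel{\A}_\lambda\seq\bel{\B}_\lambda,\quad
\bel{\tr_l\A}_\lambda=\tr_l\bel{\A}_\lambda.
\]
\end{lemma}
\begin{proof}
The cases of $I$, $\sigma$ and $\oplus$ are immediate from~\eqref{eq:bellman}.

Consider $\exists z.\ \bel{\A}_\lambda(x\mid z)\wedge\bel{\B}_\lambda(z\mid y)$, and let $w$ be the vector in~\eqref{eq:bellman} for $\B$. The inequalities for the entrances of $\B$ have the least solution $z_k=w_{E^\B(k)}$. All other inequalities are downward closed in $z$. By~\eqref{eq:lw} we may substitute this solution, and doing so redirects the edges of $\A$ exactly as in $\A\seq\B$.

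Consider $\exists z.\ \bel{\A}_\lambda(z,x\mid z,y)$, so that $w=(v,z,y)$. The inequalities for the entrances $k\in[l]$ are $z_k\ge w_{E(k)}$. Their least solution is
\[
z_k=w_{E^*(k)}\ \text{ if $E^*(k)$ exists},\qquad z_k=0\ \text{ otherwise}.
\]
Indeed, this vector satisfies them with equality, and every solution dominates it by chaining along $k,E(k),\dots,E^*(k)$. All other inequalities are downward closed in $z$. Substituting by~\eqref{eq:lw} replaces $w_t$ by $w_{E^*(t)}$ for the target $t$ of each remaining edge, which gives the inequalities of $\tr_l\A$. \qed
\end{proof}

\begin{theorem}\label{thm:romdp}
The roMDPs, taken up to isomorphism, form a TSMC $\roMDP$.
\end{theorem}
\begin{proof}
First, the family $(\bel{\A}_\lambda)_\lambda$ determines $E$ and $P$. For fixed $\tau$ and $w$, the least $(x,u)$ that satisfies~\eqref{eq:bellman} consists of the right-hand sides. If $w$ is the unit vector at $t$, their first components tell us whether $E(i)=t$, and give $P(s,\tau(s),t)$.

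Now substitute roMDPs into an axiom. By linearity, the positions of either side are the disjoint union of the positions of these roMDPs, with the same rewards. For each annotation of this union, Lemma~\ref{lem:bellman} and Proposition~\ref{prop:mrel} show that the two sides have the same Bellman relation. Hence they have the same $E$ and $P$. \qed
\end{proof}

\subsection{Matrices as Monotone Relations}

Regard an $m\times n$ matrix over $V$ as an arrow $m\to n$. Let $\seq$ be the matrix product, $\oplus$ the block-diagonal sum, and $I,\sigma$ the corresponding permutation matrices. For $f\colon l+m\to l+n$ with upper left $l\times l$ block $f_{11}$, put
\begin{equation}\label{eq:trace}
\tr_l\begin{pmatrix}f_{11}&f_{12}\\f_{21}&f_{22}\end{pmatrix}=f_{22}+f_{21}f_{11}^*f_{12},
\qquad\text{where }f_{11}^*=\sum_{k\ge0}f_{11}^k.
\end{equation}
The \emph{epigraph} of a matrix $f$ is the monotone relation $(\epi f)(x\mid y)\iff x\ge fy$.

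\begin{lemma}\label{lem:epi}
The map $\epi$ is injective and preserves $\seq,\oplus,\tr,I,\sigma$.
\end{lemma}
\begin{proof}
The vector $fy$ is the least $x$ related to $y$, and unit vectors $y$ give the columns of $f$. This proves injectivity. The cases of $\oplus$, $I$ and $\sigma$ are immediate. By~\eqref{eq:lw}, $\exists z.\ x\ge fz\wedge z\ge gy$ is equivalent to $x\ge fgy$.

Finally, $(\tr_l\epi f)(x\mid y)$ says
\[
\exists z.\quad z\ge f_{11}z+f_{12}y\ \ \wedge\ \ x\ge f_{21}z+f_{22}y.
\]
The vector $f_{11}^*f_{12}y$ satisfies the first inequality with equality. It is the least solution, because every solution dominates each partial sum $\sum_{k<N}f_{11}^kf_{12}y$, by induction on $N$. So~\eqref{eq:lw} reduces the formula to $x\ge(\tr_lf)y$. \qed
\end{proof}

Given $\A$ and $\tau$, let $M$ be the $(Q+[m])\times(Q+[n])$ matrix of coefficients of~\eqref{eq:bellman}. Thus $M_{s,t}=(1,R(s))\,P(s,\tau(s),t)$, and row $i$ is the unit vector at $E(i)$.

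\begin{proposition}[solving is quantification]\label{prop:solve}
We have $\Sol^\tau(\A)=\tr_QM$ and
\begin{equation}\label{eq:solve}
\epi\Sol^\tau(\A)=\bigcup_{v\in V^Q}\bel{\A}_{\tau,v,v}.
\end{equation}
\end{proposition}
\begin{proof}
Since $(1,r)(1,r')=(1,r+r')$, the product of the entries of $M$ along a path $\pi$ is $\Pr^\tau(\pi)\,(1,\mathrm{Rw}(\pi))$. In~\eqref{eq:trace}, the term $M_{22}$ sums these products over the paths with no position, and $M_{21}M_{11}^kM_{12}$ sums them over the paths with $k+1$ positions. This is the first claim. By Lemma~\ref{lem:epi}, $x\ge\Sol^\tau(\A)\,y$ is then equivalent to $\exists v.\ (v,x)\ge M(v,y)$, which is~\eqref{eq:solve}. \qed
\end{proof}

\section{Semantic Categories and Solution Functors}\label{sec:sem}

\subsection{Semantic Categories}

Write a matrix over $V$ as a pair $(p,r)$ of its \emph{probability part} and its \emph{reward part}. Let $\one$ be the vector of ones.

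\begin{definition}[$\Smc$ and $\Sr$]
The arrows of $\Smc$ are the matrices $(p,r)$ such that $p\one\le\one$ and $r\le cp$ for some real $c\ge0$, with the matrix operations above. The arrows $m\to n$ of $\Sr$ are the sets of arrows $m\to n$ of $\Smc$. Its operations $\seq,\oplus,\tr$ act elementwise, and its identities and swaps are singletons.
\end{definition}

These are the categories of~\cite[\S4]{WEAH23}. As there are finitely many entries, a constant $c$ exists exactly when $r$ is finite and $p_{i,j}=0$ implies $r_{i,j}=0$, which is the condition imposed there. The matrix product is the composition defined there, and~\eqref{eq:trace} is the execution formula that defines the trace.

\begin{lemma}[finiteness]\label{lem:finite}
$\Smc$ is closed under the five operations, and it contains every matrix $\Sol^\tau(\A)$.
\end{lemma}
\begin{proof}
The cases of $I$, $\sigma$ and $\oplus$ are clear. For a product, $pp'\one\le\one$ and $pr'+rp'\le(c+c')pp'$; note that the constants add.

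Let $f=(p,r)\colon l+m\to l+n$ have constant $c$, and put $H=p_{11}^*p_{12}$. The probability part of $\tr_lf$ is $q=p_{22}+p_{21}H$. As in Lemma~\ref{lem:epi}, $H\one$ is the least solution of $z\ge p_{11}z+p_{12}\one$. Since $\one$ is a solution, $H\one\le\one$, and hence $q\one\le\one$.

The finitely many entries of $H$ are therefore finite, so $H\le2\sum_{k<N}p_{11}^kp_{12}$ for some $N$. Using $p_{11}^*p_{11}^k\le p_{11}^*$, we get
\[
\sum_{k\ge0}(k+1)\,p_{11}^kp_{12}\;=\;p_{11}^*H\;\le\;2\sum_{k<N}p_{11}^*p_{11}^kp_{12}\;\le\;2NH.
\]
The product $f_{21}f_{11}^kf_{12}$ has constant $(k+2)c$. So the reward part of $\tr_lf$ is at most
\[
c\,p_{22}+c\,p_{21}\sum_{k\ge0}(k+2)\,p_{11}^kp_{12}\;\le\;(2N+1)\,c\,q.
\]

Lastly, $M$ lies in $\Smc$, with any upper bound of the rewards as its constant. Hence so does $\Sol^\tau(\A)=\tr_QM$. \qed
\end{proof}

\begin{theorem}\label{thm:sem}
$\Smc$ and $\Sr$ are TSMCs.
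\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:epi} and~\ref{lem:finite}, $\epi$ embeds $\Smc$ in $\MRel$, so $\Smc$ inherits the axioms. If each variable occurs exactly once in a term $t$, then induction on $t$ gives
\[
t(F_1,\dots,F_k)=\{\,t(f_1,\dots,f_k)\mid f_1\in F_1,\dots,f_k\in F_k\,\}
\]
in $\Sr$. The axioms are linear, so they pass from $\Smc$ to $\Sr$. \qed
\end{proof}

\subsection{Solution Functor for Rightward Open MDPs}

\begin{definition}[$\Sol_\dr$]
For an roMDP $\A$, let $\Sol_\dr(\A)=\{\,\Sol^\tau(\A)\mid\tau\colon Q\to A\,\}$.
\end{definition}

This set is invariant under isomorphism, and it is an arrow of $\Sr$ by Lemma~\ref{lem:finite}.

\begin{theorem}\label{thm:functor}
$\Sol_\dr\colon\roMDP\to\Sr$ is a traced functor.
\end{theorem}
\begin{proof}
Fix a scheduler $\tau$. By~\eqref{eq:solve}, Lemma~\ref{lem:bellman}, preservation of unions, and then~\eqref{eq:solve} with Lemma~\ref{lem:epi},
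\begin{align*}
\epi\Sol^\tau(\tr_l\A)
&=\textstyle\bigcup_v\tr_l\bel{\A}_{\tau,v,v}
=\tr_l\bigcup_v\bel{\A}_{\tau,v,v}
=\epi\bigl(\tr_l\Sol^\tau(\A)\bigr),\\
\epi\Sol^\tau(\A\seq\B)
&=\textstyle\bigcup_{v,v'}\bigl(\bel{\A}_{\tau,v,v}\seq\bel{\B}_{\tau,v',v'}\bigr)\\
&=\textstyle\bigl(\bigcup_v\bel{\A}_{\tau,v,v}\bigr)\seq\bigl(\bigcup_{v'}\bel{\B}_{\tau,v',v'}\bigr)
=\epi\bigl(\Sol^\tau(\A)\seq\Sol^\tau(\B)\bigr).
\end{align*}
The second computation also holds with $\oplus$ in place of $\seq$. Since $\epi$ is injective, $\Sol^\tau$ preserves these three operations. It sends $I$ and $\sigma$ to their permutation matrices by Definition~\ref{def:paths}.

Now let $\tau$ vary. The schedulers of $\tr_l\A$ are those of $\A$. The schedulers of $\A\seq\B$ and of $\A\oplus\B$ are all pairs of a scheduler of $\A$ and a scheduler of $\B$. Each of $I$ and $\sigma$ has exactly one scheduler. Collecting the equalities above therefore gives the elementwise operations of $\Sr$. \qed
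\end{proof}

The decomposition equalities of~\cite[\S3]{WEAH23} are the probability and reward parts of the equalities just proved for $\Sol^\tau$. Here they are a consequence of the argument.

\subsection{Solution Functor for Open MDPs}

By Theorems~\ref{thm:int}, \ref{thm:romdp} and~\ref{thm:sem}, the categories $\oMDP=\Int(\roMDP)$ and $\mathbb{S}=\Int(\Sr)$ are compact closed. The \emph{solution functor} $\Sol=\Int(\Sol_\dr)$ is the identity on objects and acts on arrows as $\Sol_\dr$. We can now conclude with the main theorem of~\cite{WEAH23}.

\begin{theorem}[compositionality]
$\Sol\colon\oMDP\to\mathbb{S}$ is a compact closed functor. In particular, for all open MDPs of suitable types,
\[
\Sol(\A\seq\B)=\Sol(\A)\seq\Sol(\B),\qquad
\Sol(\A\oplus\B)=\Sol(\A)\oplus\Sol(\B).
\]
\end{theorem}
\begin{proof}
Composition, sum, identities, symmetries, units and counits are given in $\oMDP$ and in $\mathbb{S}$ by the same expressions in $\seq,\oplus,\tr,I,\sigma$ (Theorem~\ref{thm:int}). By Theorem~\ref{thm:functor}, $\Sol_\dr$ preserves every such expression. \qed
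\end{proof}

\end{document}
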